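\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\mumax}{\mu_{\max}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Varieties Dominated by a Product of Very General Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bastianelli, Lee and Pirola have studied rational maps from a product of two very general curves, one of genus at least $7$, to non-uniruled surfaces. We treat products of any number of curves, under optimal hypotheses on the genera. If all the genera are at least $2$ and at most one equals $2$, then every dominant rational map from the product to a non-uniruled variety is birationally a projection onto some of the factors. In particular, any smooth projective variety without $1$-forms that is dominated by such a product is rationally connected. We also prove the analogous statement for the symmetric square of a very general curve, in the optimal range $g\geq 4$.
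\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Guerra and Pirola conjectured that a very general hypersurface of general type has no generically finite rational map of degree greater than one onto a variety of general type \cite{GP}. Bastianelli and Pirola took up the same problem for products of very general curves \cite{BP}. In this paper we solve the problem for products, in every dimension and for all non-uniruled targets.

All varieties are defined over $\CC$, and a point counts as non-uniruled. Smooth projective curves $C_1,\dots,C_n$ of genera $g_1,\dots,g_n$ are \emph{very general} if their moduli point lies outside a suitable countable union of proper closed subsets of $M_{g_1}\times\dots\times M_{g_n}$. We always include in this union all proper closed subsets defined over $\Qbar$. For $X=C_1\times\dots\times C_n$ and $J\subset\{1,\dots,n\}$, we write $p_J\colon X\to X_J=\prod_{j\in J}C_j$ for the projection.

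\begin{question}\label{question}
Let $X$ be a product of very general curves of positive genus, and let $\varphi\colon X\dashrightarrow Z$ be a dominant rational map to a smooth projective variety which is not uniruled. Must there be a subset $J$ and a birational map $\psi\colon X_J\dashrightarrow Z$ such that
$$\varphi=\psi\circ p_J\,?$$
\end{question}

The earlier results concern the case $n=\dim Z=2$ and $g_1\geq 7$. There the answer is yes if $g_2\geq 2$ and $Z$ is of general type, by Bastianelli and Pirola \cite{BP}, and for all non-uniruled $Z$ if $g_2\geq 3$, by Lee and Pirola \cite{LPprod}. Their proofs combine Hodge theory with bounds on the number of moduli of the surface $Z$. To our knowledge, the question was open in small genus and in every dimension $n\geq 3$. We prove:

\begin{thm}\label{main}
Question \ref{question} has a positive answer if $g_i\geq 2$ for all $i$ and $g_i=2$ for at most one $i$.
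\end{thm}

Lee and Pirola also treat the symmetric square of a very general curve of large genus \cite{LPprod}. Corollary \ref{sym} below covers every genus $g\geq 4$.

\begin{rem}
For all other genera the answer to Question \ref{question} is no. A factor of genus $1$ has isogenies. If $g_1=g_2=2$, the product of the two hyperelliptic involutions fixes every holomorphic $n$-form on $X$, so the quotient of $X$ by it is not uniruled.

The original conjecture on hypersurfaces is known for surfaces \cite{LPsurf}, and there are partial results for morphisms in higher dimension \cite{LLZ}. We do not address it here.
\end{rem}

Our argument makes no use of the classification or moduli of $Z$. Suppose $\varphi$ is generically finite, and resolve it to a morphism $f\colon W\to Z$. As $X$ is very general, $f$ follows every deformation of $X$. By Serre duality, this forces every section of the adjoint bundle $\omega_W\otimes f^*\omega_Z$ to come from $Z$. We then push this bundle forward to a factor $C_i$ of genus at least $3$. Positivity of direct images, played against Clifford's theorem, shows that the resulting vector bundle contains $\omega_{C_i}$. Hence the canonical map of $C_i$ factors through $Z$.

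The pairing used in the first step is the Griffiths--Yukawa coupling (cf.\ \cite{CGGH}). The positivity theorem is due to P\u{a}un--Takayama \cite{PT} and Hacon--Popa--Schnell \cite{HPS}. The passage from slopes of a direct image to positivity on the total space goes back to Xiao \cite{Xiao}.

\section{The Proof}
Let $\mathscr{X}\to S$ be a smooth projective family of $n$-folds over a smooth base, and let $X$ be its fiber at $s$. Write $\kappa_X\colon T_sS\to H^1(X,T_X)$ for the Kodaira--Spencer map. For $v=(v_1,\dots,v_n)\in (T_sS)^n$, put
$$\xi_X(v)=\kappa_X(v_1)\wedge\dots\wedge\kappa_X(v_n)\in H^n(X,\omega_X^{-1}).$$
We say that the family has \emph{nondegenerate coupling} at $s$ if these classes span $H^n(X,\omega_X^{-1})$. By Serre duality, it is equivalent to ask that no non-zero $Q\in H^0(X,\omega_X^{2})$ satisfy $\int_X Q\cdot\xi_X(v)=0$ for all $v$.

For a surjective morphism $f\colon W\to Z$ of smooth projective $n$-folds, let
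$$j_f=\det(df)\in H^0(W,\omega_W\otimes f^*\omega_Z^{-1}).$$
If $f$ is a fiber of a morphism between two families as above, then $df(\kappa_W)=f^*\kappa_Z$, by functoriality of Kodaira--Spencer classes. Taking exterior products gives
\begin{equation}\label{ks}
j_f\cdot\xi_W(v)=f^*\xi_Z(v)\qquad\text{in } H^n(W,f^*\omega_Z^{-1}).
\end{equation}

The deformation theory we need is contained in the following lemma.

\begin{lem}\label{descent}
Let $\mathscr{X}\to S$ be a smooth projective family defined over $\Qbar$, with $S$ smooth and irreducible. Let $s\in S(\CC)$ lie in no proper closed subset defined over $\Qbar$, and suppose the coupling is nondegenerate at $s$. Let $X$ be the fiber at $s$, and let
$$X\xleftarrow{\ \beta\ }W\xrightarrow{\ f\ }Z$$
be surjective morphisms of smooth projective $n$-folds, with $\beta$ birational. Then the map
$$H^0(Z,\omega_Z^{2})\to H^0(W,\omega_W\otimes f^*\omega_Z),\qquad \sigma\mapsto j_f\cdot f^*\sigma,$$
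is bijective.
\end{lem}
\begin{proof}
The data $W,Z,f,\beta$ are defined over a finitely generated extension of $\Qbar(s)$ inside $\CC$. Spreading out, we obtain a smooth $\Qbar$-variety $B$ with a dominant map to $S$, and morphisms
$$\mathscr{X}\times_S B\leftarrow\mathscr{W}\to\mathscr{Z}$$
of smooth projective families over $B$. The given diagram is the fiber at a point $b\in B(\CC)$ which maps to $s$ and lies over the generic point of $B$. By generic smoothness, $T_bB\to T_sS$ is surjective. So the family $\mathscr{X}\times_SB$ has nondegenerate coupling at $b$.

The map in the statement is injective, and $H^0(Z,\omega_Z^2)$ is dual to $H^n(Z,\omega_Z^{-1})$. It is therefore enough to show that
$$H^0(W,\omega_W\otimes f^*\omega_Z)\to H^n(Z,\omega_Z^{-1})^\vee,\qquad G\mapsto\Big(\xi\mapsto\int_W G\cdot f^*\xi\Big),$$
is injective. Let $G$ be in its kernel. Then $j_fG$ is a section of $\omega_W^2$. As $\beta$ is birational, $j_fG=j_\beta^2\,\beta^*Q$ for some $Q\in H^0(X,\omega_X^2)$. Applying \eqref{ks} first to $f$ and then to $\beta$, we find for every $v\in(T_bB)^n$ that
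\begin{align*}
0=\int_W G\cdot f^*\xi_Z(v)&=\int_W j_fG\cdot\xi_W(v)\\
&=\int_W j_\beta\cdot\beta^*\big(Q\cdot\xi_X(v)\big)=\int_X Q\cdot\xi_X(v).
\end{align*}
Hence $Q=0$, and so $G=0$.
\end{proof}

\begin{lem}\label{examples}
Lemma \ref{descent} applies when $X$ is a product of very general curves of genus at least $2$, or the symmetric square of one such curve.
\end{lem}
\begin{proof}
For $X=\prod C_i$, take $S$ to be the product of the moduli spaces of curves of genus $g_i$ with symplectic level $3$ structure. Then $T_sS=\bigoplus H^1(C_i,T_{C_i})$, and the K\"unneth formula gives
$$H^n(X,\omega_X^{-1})=\bigotimes_i H^1(C_i,T_{C_i}).$$
If $v_i$ lies in the $i$-th summand, then $\xi_X(v)=\pm v_1\otimes\dots\otimes v_n$. These classes span.

For $X=\Sym^2C$, take $S$ to be a single such moduli space. A non-zero $Q\in H^0(X,\omega_X^2)$ pulls back on $C\times C$ to a non-zero symmetric tensor $\widetilde Q\in H^0(C,\omega_C^2)^{\otimes 2}$. Apply \eqref{ks} to $C\times C\to X$. For $u\in H^1(C,T_C)$, it shows that $\int_XQ\cdot\xi_X(u,u)$ equals $\widetilde Q(u,u)$ up to a non-zero constant. This does not vanish for general $u$.
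\end{proof}

We turn to positivity. A line bundle $M$ on a smooth projective variety is pseudoeffective if and only if it carries a singular hermitian metric $h$ of semipositive curvature. We write $\JJ(h)$ for the multiplier ideal of $h$, a non-zero coherent ideal sheaf. Two results about such a pair $(M,h)$ on a smooth projective variety $W$ will be used.
\begin{enumerate}
\item[(A)] If $q\colon W\to C$ is a surjective morphism to a smooth projective curve, then the vector bundle $q_*(\omega_{W/C}\otimes M\otimes\JJ(h))$ has non-negative degree. Indeed, it carries a singular hermitian metric of semipositive curvature, and hence so does its determinant (\cite{PT}, \cite[Theorem 21.1 and \S25]{HPS}).
\item[(B)] If $F\subset W$ is a smooth connected subvariety on which $h$ is not identically infinite, then $\JJ(h|_F)\subset\JJ(h)\cdot\OO_F$. This is a consequence of the Ohsawa--Takegoshi theorem \cite[\S2]{DEL}.
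\end{enumerate}

\begin{lem}\label{nonvanishing}
Let $W$ be a smooth projective variety with a birational morphism to a product $C_1\times\dots\times C_n$ of arbitrary smooth projective curves of genus at least $2$. Let $q\colon W\to C$ be the map to one of the factors, and let $(M,h)$ be a line bundle on $W$ with a singular metric of semipositive curvature. Then
$$q_*(\omega_{W/C}\otimes M\otimes\JJ(h))\neq0\qquad\text{and}\qquad H^0(W,\omega_W\otimes M\otimes\JJ(h))\neq0.$$
\end{lem}
\begin{proof}
Call the direct image $\VV_h$. If $\VV_h\neq 0$, then (A) and Riemann--Roch give
$$h^0(W,\omega_W\otimes M\otimes\JJ(h))=h^0(C,\omega_C\otimes\VV_h)\geq (g(C)-1)\rk\VV_h>0.$$
So the first assertion implies the second. We prove the first by induction on $n$; for $n=1$ it is clear.

Let $n>1$. For $c$ outside a finite subset of $C$, the fiber $F=q^{-1}(c)$ is smooth and maps birationally onto the product of the other factors. By generic flatness and base change, we may also assume that
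$$\VV_h\otimes\CC(c)\simeq H^0\big(F,\omega_F\otimes M|_F\otimes(\JJ(h)\cdot\OO_F)\big).$$
For $c$ outside a set of measure zero, $h|_F$ is not identically infinite. The space above then contains $H^0(F,\omega_F\otimes M|_F\otimes\JJ(h|_F))$ by (B), and this is non-zero by induction.
\end{proof}

For a non-zero vector bundle $\VV$ on a curve of genus $g$, let $\mumax(\VV)$ be the largest slope of a non-zero subsheaf. It is attained by a semistable subbundle. Semistability is preserved by symmetric powers and by pullback along finite covers \cite[\S6.4]{Laz}, and a semistable bundle of slope greater than $2g-1$ is globally generated.

\begin{lem}\label{slopes}
Let $q\colon W\to C$ be as in Lemma \ref{nonvanishing}, let $F$ be a fiber of $q$, and let $M$ be a line bundle on $W$.
\begin{enumerate}
\item If $\tau\in\QQ$ and $M-\tau F$ is pseudoeffective, then $\VV=q_*(\omega_{W/C}\otimes M)$ is non-zero and $\mumax(\VV)\geq\tau$.
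\item If $\UU\subset q_*M$ is a non-zero subsheaf, then $M-\mumax(\UU)F$ is pseudoeffective.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose a connected \'etale cover $\pi\colon C'\to C$ of degree $m$ such that $m\tau$ is an integer, and a line bundle $A$ of degree $m\tau$ on $C'$. The base change $q'\colon W'\to C'$ is again as in Lemma \ref{nonvanishing}. The line bundle $M'=M|_{W'}\otimes q'^*A^{-1}$ is numerically the pullback of $M-\tau F$, so it has a singular metric $h$ of semipositive curvature. By Lemma \ref{nonvanishing} and (A),
$$q'_*(\omega_{W'/C'}\otimes M'\otimes\JJ(h))\subset\pi^*\VV\otimes A^{-1}$$
is a non-zero subsheaf of non-negative degree. Therefore
$$m\,\mumax(\VV)=\mumax(\pi^*\VV)\geq m\tau.$$

(2) We may assume that $\UU$ is semistable, of slope $\nu$. Let $\nu'<\nu$ be rational and let $c\in C$. For $m$ large and divisible, $(\Sym^m\UU)(-m\nu'c)$ is semistable of slope $m(\nu-\nu')>2g(C)-1$, and so is globally generated. The multiplication map $\Sym^m\UU\to q_*(M^{m})$ is non-zero. Hence $M^{m}\otimes q^*\OO_C(-m\nu'c)$ has a non-zero section. Now let $\nu'$ tend to $\nu$.
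\end{proof}

The next lemma combines these results with Clifford's theorem for vector bundles \cite[Theorem 2.1]{BGN}: a semistable bundle of rank $r$ and slope $\nu\in[0,2g-2]$ on a curve of genus $g\geq 2$ has at most $r(1+\nu/2)$ independent sections.

\begin{lem}\label{factor}
Let $X$ be a product of very general curves of genus at least $2$, and let $\varphi\colon X\dashrightarrow Z$ be a dominant, generically finite map to a non-uniruled smooth projective variety. If $C$ is a factor of $X$ of genus $g\geq 3$, then
$$\CC(C)\subset\varphi^*\CC(Z)$$
as subfields of $\CC(X)$.
\end{lem}
\begin{proof}
Choose a birational morphism $W\to X$, with $W$ smooth and projective, such that $\varphi$ induces a morphism $f\colon W\to Z$. Let $q\colon W\to C$ be the projection and $F$ a fiber. Since $Z$ is not uniruled, $\omega_Z$ is pseudoeffective \cite{BDPP}, and so is $L=f^*\omega_Z$. By Lemma \ref{slopes}(1), the bundle
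$$\VV=q_*(\omega_{W/C}\otimes L)$$
is non-zero, and $\tau=\mumax(\VV)\geq0$. Let $\VV_1\subset\VV$ be a subbundle of slope $\tau$, and let $r$ be its rank. We claim that $\tau>g-1$.

Let $\UU\subset\omega_C\otimes\VV_1$ be the subsheaf generated by global sections. By Riemann--Roch,
\begin{equation}\label{lower}
h^0(C,\UU)=h^0(C,\omega_C\otimes\VV_1)\geq r(g-1+\tau).
\end{equation}
In particular $\UU\neq0$, and $\nu=\mumax(\UU)\geq0$. Multiplication by $j_f$ is an injection of sheaves
$$q_*(L^{2})\hookrightarrow q_*(\omega_W\otimes L)=\omega_C\otimes\VV.$$
By Lemmas \ref{descent} and \ref{examples}, it is surjective on global sections. Its image therefore contains $\UU$. Lemma \ref{slopes}(2) now shows that $2L-\nu F$ is pseudoeffective, and Lemma \ref{slopes}(1) gives
$$\tau\geq\nu/2.$$

Suppose that $\tau\leq g-1$, so that $\nu\leq 2g-2$. The Harder--Narasimhan factors of the globally generated bundle $\UU$ have slopes in $[0,\nu]$. Applying Clifford's theorem to each of them, we get
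$$h^0(C,\UU)\leq(1+\nu/2)\rk\UU\leq r(1+\tau).$$
As $g\geq3$, this contradicts \eqref{lower}. The claim follows.

Thus $\chi(C,\VV_1)=r(\tau+1-g)>0$, and $\omega_{W/C}\otimes L$ has a non-zero section $u$. For each $\alpha\in H^0(C,\omega_C)$, the product $u\cdot q^*\alpha$ is a section of $\omega_W\otimes L$. By Lemma \ref{descent},
$$u\cdot q^*\alpha=j_f\cdot f^*\sigma_\alpha$$
for some $\sigma_\alpha\in H^0(Z,\omega_Z^2)$. Hence $q^*(\alpha/\alpha')=f^*(\sigma_\alpha/\sigma_{\alpha'})$ for any two non-zero holomorphic forms $\alpha,\alpha'$ on $C$. These ratios generate $\CC(C)$, because $C$ is not hyperelliptic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\dim Z=n$. We show that $\varphi$ is birational. If every $g_i$ is at least $3$, this is immediate from Lemma \ref{factor}. Otherwise, say $g_1=2$, and let $T=C_2\times\dots\times C_n$. By Lemma \ref{factor}, the projection $X\to T$ factors through a rational map $Z\dashrightarrow T$. After blowing up $Z$ we may assume that this is a morphism. For general $t\in T$, the map $\varphi$ induces a cover $C_1\to Z_t$ of degree $\deg\varphi$. The curve $Z_t$ is not rational, since $Z$ is not uniruled. It is not elliptic, since the Jacobian of the very general curve $C_1$ is simple. So $\deg\varphi=1$ by Riemann--Hurwitz.

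Now let $\dim Z$ be arbitrary. Complete a transcendence basis of $\varphi^*\CC(Z)$ to one of $\CC(X)$, using functions on the individual factors. This gives a subset $I$ for which
$$(\varphi,p_I)\colon X\dashrightarrow Z\times X_I$$
is dominant and generically finite. The target is not uniruled, so this map is birational by the first case. Let $J$ be the complement of $I$. For general $t\in X_I$, the restriction of $\varphi$ to $X_J\times\{t\}$ is then a birational map $\varphi_t\colon X_J\dashrightarrow Z$. There are only finitely many such maps, because $X_J$ is of general type. So one of them, say $\psi$, equals $\varphi_t$ for a Zariski-dense set of $t$. Then $\varphi=\psi\circ p_J$.
\end{proof}

\begin{cor}
Let $X$ be as in Theorem \ref{main}, and let $Z$ be any smooth projective variety rationally dominated by $X$. Then the maximal rationally connected quotient of $Z$ is birational to some $X_J$. In particular, if $H^0(Z,\Omega^1_Z)=0$, then $Z$ is rationally connected.
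\end{cor}
\begin{proof}
The maximal rationally connected quotient is not uniruled \cite{GHS}, so Theorem \ref{main} applies to it. If $J\neq\emptyset$, the $1$-forms on $X_J$ give non-zero $1$-forms on $Z$.
\end{proof}

\begin{cor}\label{sym}
Let $C$ be a very general curve of genus $g\geq4$. Then every dominant rational map from $X=\Sym^2C$ to a non-uniruled surface $Z$ is birational.
\end{cor}
\begin{proof}
We may take $Z$ smooth and minimal, so that $K_Z$ is nef. Resolve the map to a morphism $f\colon W\to Z$, and suppose that its degree $k$ is at least $2$.

We first check that $p_g(Z)=0$. As $C$ is very general, the primitive part of $\bigwedge^2H^1(C,\QQ)$ is an irreducible Hodge substructure of $H^2(W,\QQ)$, and its complexification contains $H^{2,0}(W)$. If $p_g(Z)>0$, it must therefore lie in $f^*H^2(Z,\QQ)$. The canonical map of $X$ then factors through $Z$. But that map sends $x+y$ to the chord $\overline{xy}$ of the canonical curve, and for $g\geq4$ a general chord is not a trisecant. So it is birational onto its image, a contradiction. Thus $p_g(Z)=0$ and $\chi(\OO_Z)\leq1$.

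Write $L=f^*K_Z$ and $K_W=L+R$, with $R$ effective. Since $\chi(\OO_X)=\binom{g-1}{2}\geq 3$, Riemann--Roch gives
$$\chi(K_W+L)-\chi(2K_Z)=\chi(\OO_X)-\chi(\OO_Z)+(k-1)K_Z^2+\tfrac12L\cdot R\geq2.$$
On the other hand, $h^0(K_W+L)=h^0(2K_Z)$ by Lemmas \ref{descent} and \ref{examples}. Pullback $H^1(Z,-K_Z)\to H^1(W,-L)$ is injective, so $h^1(K_W+L)\geq h^1(2K_Z)$ by Serre duality. Finally, $h^2(K_W+L)=h^0(-L)\leq1$ because $L$ is nef. Hence the left-hand side is at most $1$, a contradiction.
\end{proof}

The bound $g\geq 4$ is optimal. In genus $3$, the involution $D\mapsto K_C-D$ of $\Sym^2C$ fixes all holomorphic $2$-forms, so its quotient is not uniruled. In genus $2$, the symmetric square is birational to an abelian surface.

\end{document}
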